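# Sharp data processing inequalities for the Lewin–Sabin relative entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewin and Sabin proved that $\mathcal H_\phi(A,B)=\operatorname{Tr}[\phi(A)-\phi(B)-\phi'(B)(A-B)]$ decreases under all maps $A\mapsto XAX^*$ with $\|X\|\le1$ if and only if $\phi'$ is operator monotone. We extend their inequality to every positive subunital map $\Phi$, with the optimal constant for each map. Over their whole class of functions, this constant is $\sup_v\operatorname{rank}\Phi(vv^*)$. For the power entropy of order $p\in(0,2]$, it is $\sup_{T\ge0}\operatorname{Tr}\Phi(T)^p/\operatorname{Tr}T^p$. We also determine exactly when their inequality holds in each fixed dimension, prove a stable form of their converse, and disprove a related conjecture of Hansen and Zhang.

## 1. Introduction

### 1.1 Setting

Call $\phi$ *admissible* if it is convex and continuous on $[0,1]$ and $C^1$ on $(0,1)$. For $a\ne b$ in $[0,1]$ put
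$$h_\phi(a,b)=\phi(a)-\phi(b)-\phi'(b)(a-b)\in[0,\infty],$$
where $\phi'(0)$ and $\phi'(1)$ are one-sided limits, possibly infinite. Put $h_\phi(b,b)=0$.

Let $0\le A,B\le1$ be matrices with eigenvalues $a_i,b_j$ and orthonormal eigenbases $u_i,v_j$. Their relative entropy is
$$\mathcal H_\phi(A,B)=\operatorname{Tr}\big[\phi(A)-\phi(B)-\phi'(B)(A-B)\big]=\sum_{i,j}|\langle u_i,v_j\rangle|^2h_\phi(a_i,b_j).\tag{1}$$
With $0\cdot\infty=0$, the last expression agrees with the endpoint convention of [LS].

**Theorem (Lewin–Sabin [LS]).** *For admissible $\phi$, the inequality*
$$\mathcal H_\phi(XAX^*,XBX^*)\le\mathcal H_\phi(A,B)\tag{2}$$
*holds for all contractions $X$ and all $0\le A,B\le1$, in all finite dimensions, if and only if $\phi'$ is operator monotone on $(0,1)$.*

For such $\phi$, they define $\mathcal H_\phi(A,B)$ on a separable Hilbert space as $\lim_k\mathcal H_\phi(P_kAP_k,P_kBP_k)$, where $P_k\uparrow1$ are finite-rank projections. We use the same definition.

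A linear map $\Phi$ preserves the condition $0\le A\le1$ exactly when it is positive and *subunital*, meaning $\Phi(1)\le1$. For such a map, let $\eta_\phi(\Phi)$ be the least $\kappa\ge0$ such that
$$\mathcal H_\phi(\Phi(A),\Phi(B))\le\kappa\,\mathcal H_\phi(A,B)$$
whenever $0\le A,B\le1$ and $\mathcal H_\phi(A,B)<\infty$. If there is no such $\kappa$, put $\eta_\phi(\Phi)=\infty$.

### 1.2 Previous results

To my knowledge, the best results beyond (2) are the following.

* If $\phi'$ is operator monotone and $\Phi(A)=\sum_{j=1}^kX_jAX_j^*$ is subunital, then (2) applied to $A\otimes1_k$ and $B\otimes1_k$ gives $\eta_\phi(\Phi)\le k$. This argument does not apply to general positive maps.
* Deuchert, Hainzl and Seiringer [DHS] expressed the infinite-dimensional $\mathcal H_\phi$ as a trace.
* For $\phi(x)=x\log x$, Müller-Hermes and Reeb [MR] proved monotonicity under positive trace-preserving maps. Frenkel [F] deduced this from an integral formula, which also treats trace-nonincreasing maps.
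* Pitrik and Virosztek [PV] proved that $\mathcal H_\phi$ is jointly convex on positive matrices exactly when $\phi$ is a matrix entropy in the sense of Chen and Tropp [CT]. This class includes $x^p$ for $1<p\le2$. They deduced monotonicity under mixtures of unitary conjugations, and a sharp inequality for these powers under partial traces.

### 1.3 New results

For $0\le p\le2$, let $\mathcal L_p$ be the class of admissible $\phi$ such that, for $0<x<1$,
$$\phi''(x)=\beta+\int_{[0,\infty)}\frac{d\sigma_0(t)}{(x+t)^{2-p}}+\int_{[0,\infty)}\frac{d\sigma_1(t)}{(1-x+t)^{2-p}}.\tag{3}$$
Here $\beta\ge0$, and $\sigma_0,\sigma_1$ are positive measures for which the integrals converge.

By Löwner's theorem [B, §V.4], **$\mathcal L_0$ is exactly the Lewin–Sabin class** of admissible functions with operator monotone derivative. We will see that $\mathcal L_p\subset\mathcal L_0$. For $p>0$, the class $\mathcal L_p$ contains the power entropy
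$$\phi_p(x)=\frac{x^p}{p(p-1)}\quad(p\neq1),\qquad \phi_1(x)=x\log x.$$

For $T\ge0$, let $T^0$ denote the support projection. Define
$$c_p(\Phi)=\sup\{\operatorname{Tr}\Phi(T)^p:\ T\ge0,\ \operatorname{Tr}T^p\le1\}.$$
In particular,
$$c_0(\Phi)=r(\Phi):=\sup_v\operatorname{rank}\Phi(vv^*).$$

**Theorem 1 (all positive maps, with optimal constants).** *Let $\mathfrak H_1,\mathfrak H_2$ be separable Hilbert spaces, and let $\Phi:\mathcal B(\mathfrak H_1)\to\mathcal B(\mathfrak H_2)$ be linear, positive and subunital.*

*(a) Let $0\le p\le2$, $\phi\in\mathcal L_p$, $0\le Y\le1-\Phi(1)$ and $0\le A,B\le1$. Then*
$$\mathcal H_\phi\big(\Phi(A)+Y,\Phi(B)+Y\big)\le c_p(\Phi)\,\mathcal H_\phi(A,B)\tag{4}$$
*whenever both factors on the right are finite.*

*(b) For $0<p\le2$, we have $\eta_{\phi_p}(\Phi)=c_p(\Phi)$.*

*(c) We have $\sup_{\phi\in\mathcal L_0}\eta_\phi(\Phi)=r(\Phi)$.*

Neither complete positivity nor normality is assumed. Inequality (2) is the case $p=0$, $Y=0$, $\Phi(A)=XAX^*$. The case $p=1$ is essentially contained in [MR, F], and $p=2$ is elementary. The new range is $0\le p<1$ and $1<p<2$.

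The constants are often explicit. In finite dimension and for $0<p\le1$, McCarthy's inequality $\operatorname{Tr}(S+T)^p\le\operatorname{Tr}S^p+\operatorname{Tr}T^p$ for $S,T\ge0$ [M] gives
$$c_p(\Phi)=\max_{\|v\|=1}\operatorname{Tr}\Phi(vv^*)^p.$$
For example, take $\Phi(A)=(1-\varepsilon)A+\frac\varepsilon n(\operatorname{Tr}A)1$ on $n\times n$ matrices, with $0<\varepsilon\le1$. The Kraus bound from (2) is $n^2$, whereas
$$r(\Phi)=n,\qquad c_p(\Phi)=(1-\varepsilon+\varepsilon/n)^p+(n-1)(\varepsilon/n)^p.$$

**Corollary 2.** *Let $\Phi$ be a positive subunital map between matrix algebras.*

*(a) Every Lewin–Sabin entropy is monotone under $\Phi$ if and only if $\Phi(A)$ has one of the forms*
$$XAX^*,\qquad XA^{\mathsf T}X^*,\qquad\operatorname{Tr}(\rho A)\,ww^*,$$
*where $\|X\|\le1$, $\|w\|=1$, $\rho\ge0$ and $\operatorname{Tr}\rho\le1$.*

*(b) For $0<p\le2$, the entropy $\mathcal H_{\phi_p}$ is monotone under $\Phi$ if and only if $\operatorname{Tr}\Phi(T)^p\le\operatorname{Tr}T^p$ for all $T\ge0$.*

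The next two theorems sharpen the characterization in [LS]. A function $q$ is *$n$-convex* on $(0,1)$ if $A\mapsto q(A)$ is convex in the matrix order on the $n\times n$ matrices $0<A<1$.

**Theorem 3 (each fixed dimension).** *Let $\phi$ be admissible and $n\ge1$. Inequality (2) holds for all $0\le A,B\le1$ on $\mathbb C^n$ and all contractions $X$ with domain $\mathbb C^n$ if and only if $x\phi'(x)$ is $n$-convex on $(0,1)$.*

*For every $n$, there is an admissible polynomial for which (2) holds in dimension $n$ and fails in dimension $n+1$.*

Thus no finite dimension detects exact monotonicity. Up to a universal constant, however, dimension two suffices.

**Theorem 4 (stable converse).** *Let $\phi$ be admissible and $M\ge1$. Suppose that*
$$\mathcal H_\phi(PAP,PBP)\le M\,\mathcal H_\phi(A,B)$$
*for all diagonal $2\times2$ matrices $0\le A,B\le1$ and all rank-one projections $P$. Then there is $\psi\in\mathcal L_0$ such that*
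$$\mathcal H_\phi\le\mathcal H_\psi\le8M\,\mathcal H_\phi$$
*in every finite dimension. Consequently, $\eta_\phi(\Phi)\le8M\,r(\Phi)$ for every positive subunital map between matrix algebras.*

Section 6 gives a counterexample to the description of the matrix entropies conjectured in [HZ].

**Sources of ideas.** Theorem 1 rests on an extension of Frenkel's formula to the whole class $\mathcal L_0$, and it follows his strategy of applying a positive map along the line through $A$ and $B$. Counting eigenvalues by Sylvester's law of inertia is the method of the recent proofs of Frenkel's formula in [YG, F2]. For powers, the formula below was suggested by Heinävaara's tracial joint spectral measure [H]. The proof of Theorem 3 develops the perturbation $X=e^{-\varepsilon C}$ used in [LS]. The proof of Theorem 4 uses the standard concave regularization from interpolation theory [BL, §5.4].

## 2. An integral formula

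### 2.1 Counting eigenvalues

For a bounded self-adjoint operator $Z$, let $Z_+$ be its positive part and let $N(Z)=\operatorname{rank}Z_+$. By the spectral theorem, $N(Z)$ is the supremum of the dimensions of the finite-dimensional subspaces on which $\langle v,Zv\rangle$ is positive definite. This gives three facts.

* **(N1)** If $Z\le Z'$, then $N(Z)\le N(Z')$.
* **(N2)** If $S$ is invertible, then $N(S^*ZS)=N(Z)$.
* **(N3)** If $P_k\uparrow1$ are projections, then $N(P_kZP_k)\uparrow N(Z)$.

For the convergence in (N3), note that if a finite matrix $(\langle v_i,Zv_j\rangle)$ is positive definite, then so is $(\langle P_kv_i,ZP_kv_j\rangle)$ for large $k$.

A *gauge* is a function $g(x)=\mu([0,x))$, equal to zero for $x\le0$, where $\mu$ is a positive measure on $[0,\infty)$ that is finite on bounded sets. The functions $x_+^p$, $p\ge0$, are gauges, with the convention $x_+^0=\mathbf 1_{\{x>0\}}$. The spectral theorem and Tonelli's theorem give
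$$\operatorname{Tr}g(Z)=\int N(Z-t)\,d\mu(t).\tag{5}$$
Let $Z^{(k)}$ be the compression of $Z$ to $\operatorname{ran}P_k$. By (5), (N1) and (N3),
$$Z\le Z'\ \Longrightarrow\ \operatorname{Tr}g(Z)\le\operatorname{Tr}g(Z'),\tag{6}$$
$$\operatorname{Tr}g(Z^{(k)})\uparrow\operatorname{Tr}g(Z).\tag{7}$$

### 2.2 The formula

If $\phi$ is admissible and $\phi'$ is locally Lipschitz on $(0,1)$, then for all $a,b\in[0,1]$,
$$h_\phi(a,b)=\int_{\min(a,b)}^{\max(a,b)}|a-x|\,\phi''(x)\,dx.\tag{8}$$
This follows from $h_\phi(a,b)=\int_b^a(\phi'(y)-\phi'(b))\,dy$ and Tonelli's theorem. If $a\neq b$ and $\phi'(b)$ is infinite, both sides are infinite.

Let $\phi\in\mathcal L_0$, and fix a representation
$$\phi''(x)=\beta+\int\frac{d\mu_0(t)}{(x+t)^2}+\int\frac{d\mu_1(t)}{(1-x+t)^2}.\tag{9}$$
Neither measure has an atom at $0$, since $\phi$ is bounded. Let $g_0,g_1$ be the gauges of $\mu_0,\mu_1$.

**Proposition 5.** *Let $0\le A,B\le1$ act on a separable Hilbert space, and put $Z_s=B+s(A-B)$. Then, in $[0,\infty]$,*
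$$\mathcal H_\phi(A,B)=\frac\beta2\operatorname{Tr}(A-B)^2+\int_{\mathbb R\setminus[0,1]}\frac{\operatorname{Tr}g_0(-Z_s)+\operatorname{Tr}g_1(Z_s-1)}{s^2|s-1|}\,ds.\tag{10}$$

*Proof.* Write $\ell(u)=u-1-\log u$, and let $d\omega(s)=ds/(s^2|s-1|)$ on $\mathbb R\setminus[0,1]$. We claim that, for $u>0$,
$$\ell(u)=\omega\{s:1+s(u-1)<0\}.\tag{11}$$
For $u=1$ the set is empty. Otherwise put $s_0=1/(1-u)$. If $u<1$, the set is $(s_0,\infty)$ with $s_0>1$. If $u>1$, it is $(-\infty,s_0)$ with $s_0<0$. The function $W(s)=\log(1-1/s)+1/s$ satisfies
$$W'(s)=\frac1{s^2(s-1)},\qquad W(\pm\infty)=0,\qquad W(s_0)=-\ell(u).$$
This proves (11) in both cases.

For positive definite $n\times n$ matrices $S,T$, put
$$L(S,T)=\operatorname{Tr}(ST^{-1})-n-\log\det(ST^{-1})=\operatorname{Tr}\ell(T^{-1/2}ST^{-1/2}).$$
Sum (11) over the eigenvalues of $T^{-1/2}ST^{-1/2}$ and use (N2). The result is
$$L(S,T)=\int N\big(-T-s(S-T)\big)\,d\omega(s).\tag{12}$$

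Suppose first that $A,B$ are matrices. By (8), (9) and Tonelli's theorem,
$$h_\phi(a,b)=\frac\beta2(a-b)^2+\int\ell\Big(\frac{a+t}{b+t}\Big)d\mu_0(t)+\int\ell\Big(\frac{1-a+t}{1-b+t}\Big)d\mu_1(t).$$
Insert this in (1). The weights $|\langle u_i,v_j\rangle|^2$ form a doubly stochastic matrix, so
$$\begin{aligned}\mathcal H_\phi(A,B)={}&\frac\beta2\operatorname{Tr}(A-B)^2+\int L(A+t,B+t)\,d\mu_0(t)\\&+\int L(1-A+t,1-B+t)\,d\mu_1(t).\end{aligned}$$
Only $t>0$ contributes, so all arguments of $L$ are positive definite. By (12), the two integrands are
$$\int N(-Z_s-t)\,d\omega(s)\qquad\text{and}\qquad\int N(Z_s-1-t)\,d\omega(s).$$
Tonelli's theorem and (5) now give (10).

In infinite dimension, apply (10) to the compressions $A^{(k)},B^{(k)}$. By (7), each trace on the right increases to the corresponding uncompressed trace. For the quadratic term we use $x^2=x_+^2+(-x)_+^2$. Monotone convergence completes the proof. ∎

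## 3. Proofs of Theorem 1 and Corollary 2

**Step 1: the gauges of $\mathcal L_p$.** Call $g$ a *$p$-gauge* if
$$g(x)=\int_{[0,\infty)}(x-t)_+^p\,d\sigma(t)$$
for a positive measure $\sigma$ that is finite on bounded sets. We claim that every $\phi\in\mathcal L_p$ has a representation (9) in which $g_0$ and $g_1$ are $p$-gauges.

For $p=0$ this is the definition. For $p=2$, the function $\phi''$ is constant and we take $\mu_0=\mu_1=0$. For $0<p<2$, use the beta integral
$$(x+t)^{p-2}=\frac1{\Gamma(p)\Gamma(2-p)}\int_t^\infty\frac{(u-t)^{p-1}}{(x+u)^2}\,du.$$
It turns (3) into (9), with
$$g_i(x)=\frac1{\Gamma(p+1)\Gamma(2-p)}\int(x-t)_+^p\,d\sigma_i(t).$$
This proves the claim, and also the inclusion $\mathcal L_p\subset\mathcal L_0$.

The function $x_+^2$ is a $p$-gauge for every $p\in[0,2]$. This is clear for $p=2$. For $p<2$, the integral $\int_0^x(x-t)^pt^{1-p}\,dt$ is a positive multiple of $x^2$.

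**Step 2: a trace inequality.** Assume that $c:=c_p(\Phi)$ is finite. For $T\ge0$ with $\operatorname{Tr}T^p<\infty$,
$$\operatorname{Tr}\Phi(T)^p\le c\operatorname{Tr}T^p.\tag{13}$$
For $p>0$ this follows by scaling. For $p=0$, write $T$ as a sum of $\operatorname{rank}T$ positive rank-one operators and use subadditivity of rank.

Let $Z$ be self-adjoint and $t\ge0$. Subunitality and positivity give
$$\Phi(Z)-t\le\Phi(Z-t)\le\Phi\big((Z-t)_+\big).$$
By (6) and (13),
$$\operatorname{Tr}(\Phi(Z)-t)_+^p\le c\operatorname{Tr}(Z-t)_+^p$$
whenever the trace on the right is finite. Integrating in $t$, we obtain, for every $p$-gauge $g$,
$$\operatorname{Tr}g(\Phi(Z))\le c\operatorname{Tr}g(Z)\qquad\text{whenever }\operatorname{Tr}g(Z)<\infty.\tag{14}$$

**Step 3: part (a).** Put $A'=\Phi(A)+Y$ and $B'=\Phi(B)+Y$. Then $0\le A',B'\le1$, and
$$Z_s':=B'+s(A'-B')=\Phi(Z_s)+Y.$$
Since $0\le Y\le1-\Phi(1)$,
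$$-Z_s'\le\Phi(-Z_s),\qquad Z_s'-1\le\Phi(Z_s-1).$$
Because $\mathcal H_\phi(A,B)<\infty$, the integrand in (10) is finite for almost every $s$. For these $s$, (6) and (14) give
$$\operatorname{Tr}g_0(-Z_s')\le c\operatorname{Tr}g_0(-Z_s),\qquad\operatorname{Tr}g_1(Z_s'-1)\le c\operatorname{Tr}g_1(Z_s-1).$$

If $\beta>0$, then $\operatorname{Tr}(A-B)^2<\infty$. Applying (14) with $g(x)=x_+^2$ and $Z=\pm(A-B)$, and adding, gives
$$\operatorname{Tr}(A'-B')^2\le c\operatorname{Tr}(A-B)^2.$$
Inserting these bounds in (10) for the pair $A',B'$ proves (4).

**Step 4: part (b).** Part (a) gives $\eta_{\phi_p}(\Phi)\le c_p(\Phi)$. By (8), $h_{\phi_p}(0,b)=b^p/p$. Hence, using (7) in infinite dimension,
$$\mathcal H_{\phi_p}(0,T)=\frac1p\operatorname{Tr}T^p\qquad(0\le T\le1).$$
Every $T\ge0$ with $\operatorname{Tr}T^p\le1$ satisfies $T\le1$. Testing with $(A,B)=(0,T)$ therefore gives $\operatorname{Tr}\Phi(T)^p\le\eta_{\phi_p}(\Phi)$. Taking the supremum over $T$ proves (b).

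**Step 5: part (c).** The upper bound is (a) with $p=0$. For a unit vector $v$, part (b) gives
$$\eta_{\phi_p}(\Phi)\ge\operatorname{Tr}\Phi(vv^*)^p.$$
Since $0\le\Phi(vv^*)\le1$, the right side increases to $\operatorname{rank}\Phi(vv^*)$ as $p\downarrow0$. Each $\phi_p$ belongs to $\mathcal L_0$, so (c) follows. ∎

*Proof of Corollary 2.* Part (b) is immediate from Theorem 1(b). By Theorem 1(c), the monotonicity in (a) is equivalent to $r(\Phi)\le1$. The three listed forms have this property.

For the converse we use Davies' classification of pure positive maps [D, §2.3]. It says that a positive linear map sending each positive rank-one operator to an operator of rank at most one has the form $XAX^*$, $XA^{\mathsf T}X^*$, or $\operatorname{Tr}(\rho A)ww^*$ with $\rho\ge0$ and $\|w\|=1$. Unequal input and output dimensions are handled by viewing both algebras as corners of a larger one. The bounds on $X$ and $\rho$ follow from $\Phi(1)\le1$. ∎

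## 4. Proof of Theorem 3

Let $\mathcal D$ be the set of $n\times n$ matrices with $0<A<1$, and put $q(x)=x\phi'(x)$. The function $F(A)=\operatorname{Tr}\phi(A)$ is $C^1$ on $\mathcal D$, with gradient $\phi'(A)$.

For $0<X\le1$, the map $A\mapsto XAX$ preserves $\mathcal D$. Put $\Delta_X(A)=F(A)-F(XAX)$. Then
$$\mathcal H_\phi(A,B)-\mathcal H_\phi(XAX,XBX)=\Delta_X(A)-\Delta_X(B)-D\Delta_X(B)[A-B].$$
So (2) holds on $\mathcal D$ for this $X$ if and only if $\Delta_X$ is convex.

For $C\ge0$, put $A_\tau=e^{-\tau C}Ae^{-\tau C}$. Since $\partial_\tau A_\tau=-CA_\tau-A_\tau C$, we have $\partial_\tau F(A_\tau)=-2\operatorname{Tr}Cq(A_\tau)$. Therefore
$$\Delta_{e^{-\varepsilon C}}(A)=2\int_0^\varepsilon\operatorname{Tr}\big[C\,q(e^{-\tau C}Ae^{-\tau C})\big]\,d\tau.\tag{15}$$

**Necessity.** If (2) holds, the left side of (15) is convex in $A$. Divide by $\varepsilon$ and let $\varepsilon\downarrow0$. It follows that $A\mapsto\operatorname{Tr}Cq(A)$ is convex on $\mathcal D$ for every $C\ge0$. This says that $q$ is $n$-convex.

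**Sufficiency.** If $q$ is $n$-convex, each integrand in (15) is convex in $A$. Taking $\varepsilon=1$ and $C=-\log X$ proves (2) for $A,B\in\mathcal D$ and $0<X\le1$.

To reach the boundary, note that $h_\phi:[0,1]^2\to[0,\infty]$ is continuous off the diagonal and zero on it. It is therefore lower semicontinuous. So is $\mathcal H_\phi$, as one sees from (1) by passing to subsequences along which the eigenvalues and eigenbases converge.

Now let $0\le A,B,X\le1$, and put
$$A^\delta=(1-\delta)A+\tfrac\delta2,\qquad B^\delta=(1-\delta)B+\tfrac\delta2,\qquad X_\delta=(1-\delta)X+\delta.$$
The eigenvectors of $A,B$ are unchanged, and every coincidence $a_i=b_j$ is preserved. Hence (1) gives $\mathcal H_\phi(A^\delta,B^\delta)\to\mathcal H_\phi(A,B)$ as $\delta\downarrow0$. By lower semicontinuity and the case already proved,
$$\mathcal H_\phi(XAX,XBX)\le\liminf_{\delta\downarrow0}\mathcal H_\phi(X_\delta A^\delta X_\delta,X_\delta B^\delta X_\delta)\le\mathcal H_\phi(A,B).$$

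For a general contraction $X$, use the polar decomposition. The pairs $(XAX^*,XBX^*)$ and $(|X|A|X|,|X|B|X|)$ are unitarily equivalent after removing common zero summands, so they have the same relative entropy. This proves sufficiency.

**Strictness.** Hansen and Tomiyama [HT] proved that, for every $n$, some real polynomial $q$ is $n$-convex but not $(n+1)$-convex on $(0,1)$. Let $\phi$ be a primitive of the polynomial $(q(x)-q(0))/x$. This quotient is nondecreasing because $q$ is convex, so $\phi$ is admissible. Since $x\phi'(x)=q(x)-q(0)$, the equivalence just proved shows that (2) holds in dimension $n$ and fails in dimension $n+1$. ∎

## 5. Proof of Theorem 4

**Step 1: a scalar inequality.** Let $a\neq b$ lie in $(0,1)$, let $c\in\{0,1\}$, and let $0<\lambda\le1$. Take $A=\operatorname{diag}(a,c)$ and $B=\operatorname{diag}(b,c)$, and let $P$ project onto $(\sqrt\lambda,\sqrt{1-\lambda})$. The hypothesis gives
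$$h_\phi(a',b')\le Mh_\phi(a,b),\qquad a'=\lambda a+(1-\lambda)c,\quad b'=\lambda b+(1-\lambda)c.$$
Add the same inequality with $a$ and $b$ exchanged, and divide by $(a-b)^2$:
$$\lambda^2\,\frac{\phi'(a')-\phi'(b')}{a'-b'}\le M\,\frac{\phi'(a)-\phi'(b)}{a-b}.\tag{16}$$

Let $E\subset(0,1)$ be the set where the monotone function $\phi'$ has a finite derivative. It has full measure. For $x\in(0,1)$ and $y\in E$, put
$$\lambda(x,y)=\min\Big(\frac xy,\frac{1-x}{1-y}\Big).$$
In (16) take $b=y$ and $\lambda=\lambda(x,y)$, with $c=0$ if $x\le y$ and $c=1$ otherwise. Then $b'=x$. Letting $a\to y$ shows that all Dini derivatives of $\phi'$ at $x$ lie between $0$ and $M\phi''(y)/\lambda(x,y)^2$.

With one $y$ fixed, this bound holds at every $x$ and is locally uniform in $x$. So the continuous function $\phi'$ is locally Lipschitz, and (8) applies to $\phi$. Moreover,
$$\lambda(x,y)^2\phi''(x)\le M\phi''(y)\qquad(x,y\in E).\tag{17}$$

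**Step 2: concave regularization.** For $z>0$, define
$$Q(z)=\sup_{x\in E}\ \phi''(x)\min\big(x^2,(1-x)^2z\big),$$
and put $z_y=y^2/(1-y)^2$. The choice $x=y$ and inequality (17) give
$$\phi''(y)\le\frac{Q(z_y)}{y^2}\le M\phi''(y)\qquad(y\in E).\tag{18}$$
The function $Q(z)$ is nondecreasing and $Q(z)/z$ is nonincreasing. Thus $Q$ is finite everywhere, and $Q(z)\le Q(\zeta)\max(1,z/\zeta)$ for all $z,\zeta>0$. It follows that
$$\widetilde Q(z)=\inf_{\zeta>0}Q(\zeta)(1+z/\zeta)$$
is concave and satisfies $Q\le\widetilde Q\le2Q$.

As a nonnegative concave function on $(0,\infty)$, it has the form
$$\widetilde Q(z)=\alpha+\gamma z+\int_{(0,\infty)}\min(z,\tau)\,d\nu(\tau),$$
with $\alpha,\gamma\ge0$ and a positive measure $\nu$. Hence
$$\frac{\widetilde Q(z_y)}{y^2}=\frac\alpha{y^2}+\frac\gamma{(1-y)^2}+\int\frac{d\nu(\tau)}{\max(1-y,\,y/\sqrt\tau)^2}.$$

**Step 3: the comparison function.** Define $\psi$ on $(0,1)$ by $\psi(\frac12)=\psi'(\frac12)=0$ and
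$$\psi''(y)=4\left[\frac\alpha{y^2}+\frac\gamma{(1-y)^2}+\int\frac{d\nu(\tau)}{(1-y+y/\sqrt\tau)^2}\right].$$
Since $\max(u,v)\le u+v\le2\max(u,v)$ for $u,v>0$, we have
$$\frac{\widetilde Q(z_y)}{y^2}\le\psi''(y)\le\frac{4\widetilde Q(z_y)}{y^2}.$$
Together with (18), this gives
$$\phi''\le\psi''\le8M\phi''\quad\text{almost everywhere.}\tag{19}$$

Each kernel in $\psi''$ is the inverse square of an affine function that is positive on $(0,1)$. Its primitive is an increasing affine or Möbius function with no pole in $(0,1)$, and so is operator monotone. Therefore $\psi'$ is operator monotone.

By (19), $0\le\psi(x)\le8Mh_\phi(x,\frac12)$. The convex function $\psi$ is thus bounded and extends continuously to $[0,1]$, so $\psi\in\mathcal L_0$. Equations (19), (8) and (1) give $\mathcal H_\phi\le\mathcal H_\psi\le8M\mathcal H_\phi$. Applying Theorem 1(a) to $\psi$ then gives $\eta_\phi(\Phi)\le8M\,r(\Phi)$. ∎

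## 6. A counterexample to the Hansen–Zhang conjecture

For $\phi\in\mathcal L_1$ the gauges in (10) are convex, so $\mathcal H_\phi$ is jointly convex. Hansen and Zhang conjectured a converse on the half-line.

A $C^2$ function on $(0,\infty)$ with $\phi''>0$ is a *matrix entropy* [CT] if $B\mapsto(D\phi'(B))^{-1}$ is concave in every dimension. By [HZ, Theorem 2.1], this is equivalent to joint convexity, in every dimension, of
$$G(B,K)=\operatorname{Tr}K\,D\phi'(B)[K]\qquad(B>0,\ K=K^*).$$
Hansen and Zhang proved that a sufficient condition is
$$\phi''(x)=\beta+\int_{[0,\infty)}\frac{d\sigma(t)}{x+t},\qquad\beta\ge0,\quad\sigma\ge0.\tag{20}$$
They conjectured that it is also necessary [HZ, §1].

**Proposition 6.** *The function $\phi(x)=x^2/6-\log(1+x)$ is a matrix entropy that does not satisfy (20).*

*Proof.* Condition (20) implies that $x\phi''(x)$ is concave. Here $x\phi''(x)=x/3+x/(1+x)^2$, which is strictly convex for $x>2$. So (20) fails.

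With $R=(1+B)^{-1}$,
$$G(B,K)=\tfrac13\operatorname{Tr}K^2+\operatorname{Tr}RKRK.$$
Consider the line $(B+\varepsilon H,K+\varepsilon C)$, with $H,C$ Hermitian. Put
$$h=R^{1/2}HR^{1/2},\qquad k=R^{1/2}KR^{1/2},\qquad c=R^{1/2}CR^{1/2}.$$
Along this line, the second term of $G$ is the trace of the square of
$$(1+\varepsilon h)^{-1}(k+\varepsilon c)=k+\varepsilon(c-hk)+\varepsilon^2(h^2k-hc)+O(\varepsilon^3).$$
The $\varepsilon^2$ coefficient of that trace is
$$\operatorname{Tr}\big[c^2-2c(hk+kh)+2h^2k^2+hkhk\big].$$

The Hermitian matrices $S=hk+kh$ and $T=i(hk-kh)$ satisfy
$$\operatorname{Tr}(2h^2k^2+hkhk)=\tfrac34\operatorname{Tr}S^2+\tfrac14\operatorname{Tr}T^2.$$
Completing the square, the full $\varepsilon^2$ coefficient of $G$ is
$$\tfrac34\big\|S-\tfrac43c\big\|_2^2+\tfrac14\|T\|_2^2+\tfrac13\big(\|C\|_2^2-\|c\|_2^2\big),$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Since $0<R\le1$, we have $\|c\|_2\le\|C\|_2$. The coefficient is therefore nonnegative, and $G$ is jointly convex. ∎
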